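\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Real spectrum of the Darboux-Treibich-Verdier potential]{An elementary proof of the real-spectrum criterion for the Darboux-Treibich-Verdier potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Fu and Lin determined the nonnegative integers $n_0,\dots,n_3$ for which the complex Hill operator
\[L=\frac{d^2}{dx^2}-\sum_{k=0}^3 n_k(n_k+1)\wp\left(x+z_0+\tfrac{\omega_k}{2};\tau\right),\qquad \tau\in i\mathbb{R}_{>0},\]
has real spectrum. Their proof depends on an existence theorem for spherical metrics with conic singularities. We give a direct proof based on Rolle's theorem and one explicit tridiagonal matrix. It also recovers their count of the (anti)periodic eigenvalues in each bounded band.
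\end{abstract}
\maketitle

\section{Introduction}

Let $\tau\in i\mathbb{R}_{>0}$, let $\wp(z)=\wp(z;\tau)$ be the Weierstrass function of the lattice $\Lambda=\mathbb{Z}+\mathbb{Z}\tau$, and put $(\omega_0,\omega_1,\omega_2,\omega_3)=(0,1,\tau,1+\tau)$. A nonzero vector $\mathbf{n}=(n_0,n_1,n_2,n_3)\in\mathbb{Z}_{\geq0}^4$ defines the \emph{Darboux-Treibich-Verdier potential}
\[q^{\mathbf{n}}(z;\tau):=-\sum_{k=0}^3 n_k(n_k+1)\wp\left(z+\tfrac{\omega_k}{2};\tau\right).\]
It is a finite-gap potential \cite{TV,GW}: the operator $H=d^2/dz^2+q^{\mathbf{n}}$ commutes with a monic differential operator $P$ of odd order. If this order $2g+1$ is minimal, $P$ can be normalized so that $P^2=Q^{\mathbf{n}}(H;\tau)$. The monic polynomial $Q^{\mathbf{n}}(E;\tau)$, of degree $2g+1$ in $E$, is the \emph{spectral polynomial}.

Choose $z_0$ so that $q^{\mathbf{n}}$ has no pole on $z_0+\mathbb{R}$, and consider
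\[L=\frac{d^2}{dx^2}+q^{\mathbf{n}}(x+z_0;\tau)\quad\text{in } L^2(\mathbb{R},\mathbb{C}).\]
In the Lam\'e case $n_1=n_2=n_3=0$, the spectral polynomial has real roots $E_{2g}<\dots<E_0$, and the description
\begin{equation}\label{bands}
\sigma(L)=(-\infty,E_{2g}]\cup[E_{2g-1},E_{2g-2}]\cup\dots\cup[E_1,E_0]
\end{equation}
of the spectrum goes back to Ince \cite{Ince}.

\subsection{Real and distinct roots}
For general $\mathbf{n}$, the validity of \eqref{bands} is governed by the two conditions
\begin{align}
n_1+n_2&\geq n_0+n_3+2,\qquad n_1\geq1,\quad n_2\geq1,\label{c1}\\
n_0+n_3&\geq n_1+n_2+2,\qquad n_0\geq1,\quad n_3\geq1.\label{c2}
\end{align}

\noindent\textbf{Theorem A.} \cite{CL} \emph{Both \eqref{c1} and \eqref{c2} fail exactly when $Q^{\mathbf{n}}(\cdot;\tau)$ has $2g+1$ distinct real roots for every $\tau\in i\mathbb{R}_{>0}$.}
\medskip

Chen, Fu and Lin \cite{CFL} deduced from Theorem A the following criterion, which applies to each individual $\tau$. Our aim is to give a simple proof of it.

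\begin{theorem}[\cite{CFL}]\label{main}
These three assertions are equivalent:
\begin{itemize}
\item[(1)] for some $\tau\in i\mathbb{R}_{>0}$, at least two roots of $Q^{\mathbf{n}}(\cdot;\tau)$ are non-real;
\item[(2)] for every $\tau\in i\mathbb{R}_{>0}$, at least two roots of $Q^{\mathbf{n}}(\cdot;\tau)$ are non-real;
\item[(3)] \eqref{c1} or \eqref{c2} holds.
\end{itemize}
Let $\tau\in i\mathbb{R}_{>0}$. If the assertions hold, then $\sigma(L)$ is symmetric about $\mathbb{R}$ but not contained in $\mathbb{R}$. If they fail, then the roots are real and distinct, and \eqref{bands} holds.
\end{theorem}

Much of the existing proof lies inside Theorem A. Under \eqref{c1} or \eqref{c2}, a theorem of Eremenko and Gabrielov \cite{EG}, proved by studying spherical quadrilaterals, provides an even solution of a mean field equation on some rectangular torus. This solution produces an equation $Hy=Ey$ with unitary monodromy, and the theory of spectral arcs shows that this is incompatible with real distinct roots \cite{CL}. The opposite implication was proved for several families in \cite{CKLT}, by Sturm sequences and the isomonodromic transformations of \cite{Tak5}, and was completed in \cite{CL}.

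We do not use Theorem A, spherical metrics, spectral arcs or isomonodromic transformations. The idea is as follows. Each root of $Q^{\mathbf{n}}$ carries two signs, the Floquet multipliers of its eigenfunction along $1$ and along $\tau$. Between two consecutive real roots, one of the multipliers stays real. Hence
\begin{center}
\emph{consecutive real roots cannot differ in both signs.}
\end{center}
The roots with given signs are the eigenvalues of a tridiagonal matrix. If \eqref{c1} and \eqref{c2} fail, this matrix can be taken real symmetric. Otherwise, letting $\tau\to i\infty$ and reading off the diagonal entries, we find that real roots would have to break the rule above. A count of zeros by Rolle's theorem carries this conclusion to every $\tau$.

Several ingredients come from earlier work. The material of Section \ref{sec2} is essentially known; see \cite{GW,Tak1,Tak3}, and \cite{MvM} for the multiplier formula for smooth potentials. Positivity in the three-term recurrence is the method of \cite{CKLT}, and the linear map $\delta$ below underlies the transformations of \cite{Tak5}. The fact that the roots are distinct whenever they are all real, the use of both periods to prove it, and the resulting connectedness argument in $\tau$ are due to \cite{CFL}. What we add is the obstruction from the sign rule, a short proof of distinctness by counting zeros, and Lemma \ref{dual}, which removes the case analysis in $\mathbf{n}$.

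\subsection{Location of (anti)periodic eigenvalues}
The second theorem of \cite{CFL}, whose Lam\'e case is due to Haese-Hill, Halln\"as and Veselov \cite{HHV}, follows with little extra work. For its statement, translate $z$ by a half period so that $n_0=\max_k n_k$, and put
\begin{equation}\label{defm}
m:=\begin{cases}
\max\{n_0-n_1,\,|n_2-n_3|\}&\text{if $\sum n_k$ is even},\\
\min\{n_0+n_1+1,\,\max\{n_0-n_1,\,n_2+n_3+1\}\}&\text{if $\sum n_k$ is odd}.
\end{cases}
\end{equation}

\begin{theorem}[\cite{CFL}]\label{second}
Suppose that \eqref{c1} and \eqref{c2} both fail, and let $\tau\in i\mathbb{R}_{>0}$. The interval $(E_{2j-1},E_{2j-2})$ contains no periodic or antiperiodic eigenvalue of $L$ if $1\leq j\leq m$, and exactly one if $m<j\leq g$. The Hill discriminant equals $2(-1)^m$ at every $E_i$ with $i\geq 2m-1$.
\end{theorem}

Under this hypothesis, $m=n_0-n_1$ if $n_0+n_3=n_1+n_2$, or if $n_3=0$ and $n_0>n_1+n_2$. In the remaining cases $m=\min\{n_0+n_1,n_2+n_3\}+1$. These are the values listed in \cite{CFL}.

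Section \ref{sec2} sets up the multipliers and the matrices. Theorem \ref{main} is proved in Section \ref{sec3}, and Theorem \ref{second} in Section \ref{sec4}.

\section{Spectral theory}\label{sec2}

Write $u=-q^{\mathbf{n}}$ and $Q=Q^{\mathbf{n}}(\cdot;\tau)$. On functions, a prime means $\partial/\partial z$ and a dot means $\partial/\partial E$. We study
\begin{equation}\label{ode}
y''=(u+E)y,\qquad\text{that is,}\qquad Hy=Ey.
\end{equation}
The function $u$ is even about each point $p\in\frac{\omega_k}{2}+\Lambda$, and the exponents $\alpha=-n_k,\,n_k+1$ at $p$ have opposite parity. So each exponent gives a solution $(z-p)^\alpha\times(\text{even holomorphic function of }z-p)$. In particular, all solutions are meromorphic on $\mathbb{C}$.

Apart from classical properties of $\wp$, we quote only two facts. The first is the usual reformulation of the finite-gap property.

\medskip
\noindent\textbf{Theorem 2.A.} (\cite[Chapter 1]{GH}, \cite[Sections 2.1 and 3.1]{Tak3}) \emph{The equation
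\begin{equation}\label{third}
\Phi'''=4(u+E)\Phi'+2u'\Phi
\end{equation}
has a solution $\Phi(z,E)$ that is a monic polynomial in $E$ with coefficients meromorphic in $z$. If $\Phi$ has the least possible degree, then this degree is $g$ and}
\begin{equation}\label{Q}
Q(E)=(u+E)\Phi^2+\tfrac14\Phi'^2-\tfrac12\Phi\Phi''.
\end{equation}

\noindent\textbf{Theorem 2.B.} \cite{RB} \emph{Let the Hill discriminant $\Delta(E)$ be the trace of $y(x)\mapsto y(x+1)$ on the solutions of $Ly=Ey$. Then $\sigma(L)=\Delta^{-1}([-2,2])$.}

\subsection{Floquet multipliers}
Fix $\Phi$ of least degree. Every solution of \eqref{third} that is polynomial in $E$ has constant leading coefficient, so $\Phi$ is unique. Hence $\Phi$ is even and elliptic in $z$, and $\overline{\Phi(\bar z,\bar E)}=\Phi(z,E)$. In particular $Q\in\mathbb{R}[E]$. Also $\Phi(\cdot,E_*)\not\equiv0$ for every $E_*$, since otherwise we could divide by $E-E_*$.

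The poles of $\Phi$ lie in $\frac12\Lambda$, and by evenness they have no residues. Thus
\[A_j(E):=\int_{z_1}^{z_1+\omega_j}\Phi(z,E)\,dz=\omega_jE^g+\cdots,\qquad j=1,2,\]
are polynomials of degree $g$, independent of $z_1$ and of the path.

With $G=\Phi'/\Phi$, formula \eqref{Q} reads
\begin{equation}\label{ric}
u+E=Q/\Phi^2+\tfrac12G'+\tfrac14G^2.
\end{equation}
So for each point $(E,W)$ of the curve $W^2=Q(E)$, equation \eqref{ode} has a solution $y$ with
\begin{equation}\label{bloch}
y'/y=\tfrac12G+W/\Phi .
\end{equation}
The right side is elliptic, so $y(z+\omega_j)=\lambda_jy(z)$ with $\lambda_j=\lambda_j(E,W)\neq0$. Then $\Delta=\lambda_1+\lambda_1^{-1}$ for every choice of $z_0$, and Theorem 2.B becomes
\begin{equation}\label{spec}
\sigma(L)=\{E:|\lambda_1(E,W)|=1\}.
\end{equation}

\begin{lemma}\label{mult}
Let $j\in\{1,2\}$.
\begin{itemize}
\item[(i)] $\lambda_j$ is continuous on the curve and equals $\pm1$ where $W=0$. Where $W\neq0$, we have $\dot\lambda_j/\lambda_j=A_j/(2W)$.
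\item[(ii)] At a root of $Q$ of multiplicity $\mu$, the polynomial $A_j$ vanishes to order at least $\mu-1$.
\item[(iii)] Let $E$ be real. If $Q(E)\geq0$, then $\lambda_1$ is real. If $Q(E)\leq0$, then $\lambda_2$ is real and $|\lambda_1|=1$.
\item[(iv)] $\sigma(L)$ contains the roots of $Q$ and is symmetric about $\mathbb{R}$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $E_*$, take a segment $[z_1,z_1+\omega_j]$ that avoids $\frac12\Lambda$ and the zeros of $\Phi(\cdot,E_*)$. The integral $h(E)=\int dz/\Phi$ over it is holomorphic near $E_*$. Since $\int G\,dz\in2\pi i\mathbb{Z}$, formula \eqref{bloch} gives
\begin{equation}\label{local}
\lambda_j=\pm e^{Wh(E)},
\end{equation}
with a fixed sign near $E_*$. Differentiating \eqref{ric} in $E$ and multiplying by $\Phi$, we get
\[\Phi=\dot Q/\Phi+2Q\,\partial_E(1/\Phi)+\tfrac12(\Phi\dot G)'.\]
Integration over the segment yields $A_j=\dot Qh+2Q\dot h$. This and \eqref{local} prove (i) and (ii).

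By \eqref{local}, changing the sign of $W$ inverts $\lambda_j$. The solution attached to $(\bar E,\bar W)$ is $\overline{y(\bar z)}$, and $\bar\tau=-\tau$. Hence
\[\overline{\lambda_1(E,W)}=\lambda_1(\bar E,\bar W),\qquad \overline{\lambda_2(E,W)}=\lambda_2(\bar E,-\bar W).\]
This proves (iii) and, with (i) and \eqref{spec}, also (iv).
\end{proof}

\subsection{Four invariant spaces}
Consider the vectors $\nu=(\nu_0,\dots,\nu_3)$ with $\nu_l=\pm(n_l+\frac12)$. Each of them selects exponents $\alpha_l=\frac12-\nu_l\in\{-n_l,n_l+1\}$. Put
\[
\delta_i(\nu):=\frac12\sum_{l=0}^3\varepsilon_{il}\nu_l,\qquad
(\varepsilon_{il})_{i,l=0}^3:=\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix}.
\]
The rows form a Klein four-group under entrywise multiplication. We write $i\oplus k$ for the index of the product of rows $i$ and $k$; for example, $1\oplus2=3$.

Let $V(\nu)$ be the space of meromorphic functions $f$ on $\mathbb{C}$, holomorphic off $\frac12\Lambda$, such that $(z-p)^{-\alpha_l}f$ is holomorphic at $p$ and even about $p$ whenever $p\in\frac{\omega_l}{2}+\Lambda$. Composing two reflections gives
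\begin{equation}\label{per}
f(z+\omega_l)=(-1)^{\alpha_0+\alpha_l}f(z).
\end{equation}
Since $\omega_3=\omega_1+\omega_2$, a nonzero $f$ can exist only if $\sum\alpha_l=2-2\delta_0(\nu)$ is even. In that case, dividing by $\prod_{l=1}^3(\wp-e_l)^{\alpha_l/2}$, where $e_l=\wp(\frac{\omega_l}{2})$, identifies $V(\nu)$ with the polynomials in $\wp$ of degree less than $\delta_0(\nu)$.

Let $\nu^*=(n_0+\frac12,\,n_1+\frac12,\,n_2+\frac12,\,\pm(n_3+\frac12))$, the sign being $(-1)^{\sum n_l}$. The eight vectors with integral $\delta_0$ are $\pm\nu^{(k)}$, where $\nu^{(k)}_l=\varepsilon_{kl}\nu^*_l$ and $0\leq k\leq 3$. They satisfy $\delta_i(\nu^{(k)})=\delta_{i\oplus k}(\nu^*)$. Define
\[V_k:=V(\nu^{(k)})+V(-\nu^{(k)}),\qquad d_k:=\dim V_k=|\delta_k(\nu^*)|.\]
At most one of the two summands is nonzero. The sum $\sum d_k$ is odd, because $\sum\delta_k(\nu^*)=2\nu_0^*$. By \eqref{per}, there are signs $\chi_1,\chi_2$, independent of $k$, with
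\begin{equation}\label{signs}
f(z+\omega_j)=\varepsilon_{kj}\chi_jf(z)\qquad(f\in V_k,\ j=1,2).
\end{equation}
Thus the four spaces have different pairs of multipliers, and $V_k$ and $V_{k\oplus3}$ differ in both.

\begin{lemma}\label{roots}
The roots of $Q$ are the numbers $E$ for which \eqref{ode} has a nonzero solution $\psi$ in some $V_k$. For any such solution, $\Phi(\cdot,E)$ is a constant multiple of $\psi^2$.
\end{lemma}

\begin{proof}
If $Q(E)=0$, the solution \eqref{bloch} satisfies $y^2=c\,\Phi$. So it is doubly periodic up to sign, and even or odd about each point of $\frac12\Lambda$. Therefore it lies in some $V(\nu)$.

Conversely, let $0\neq\psi\in V(\nu)$ solve \eqref{ode}. By \eqref{third}, $\Phi\psi'-\frac12\Phi'\psi$ is also a solution. Its parity is opposite to that of $\psi$ at every point of $\frac12\Lambda$, so it lies in $V(-\nu)=\{0\}$. Hence $\Phi=c\,\psi^2$, and \eqref{Q} gives $Q(E)=0$.
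\end{proof}

So a root $E$ determines $\psi$ up to a scalar, and therefore determines $k$. We call $k$ the \emph{type} of $E$. The multipliers $\lambda_j(E,0)$ are the signs in \eqref{signs}.

Recall that the characteristic polynomial of a tridiagonal matrix $M$ depends only on the entries $b_j=M_{jj}$ and the products $c_j=M_{j-1,j}M_{j,j-1}$.

\begin{lemma}\label{matrix}
Put $(d,r,s,d')=(d_k,d_{k\oplus1},d_{k\oplus2},d_{k\oplus3})$ and $N=\sum n_l(n_l+1)$. Then $H$ preserves $V_k$ and acts on it by a real tridiagonal matrix with
\begin{align*}
b_j&=(e_3-e_1)(r-d+1+2j)^2+(e_3-e_2)(s-d+1+2j)^2-Ne_3,\\
c_j&=4(e_1-e_3)(e_3-e_2)\,j(d-j)\left[(r+s-d+2j)^2-d'^2\right],
\end{align*}
where $0\leq j<d$ in the first line and $1\leq j<d$ in the second.
\end{lemma}

\begin{proof}
Let $V_k=V(\nu)\neq\{0\}$. Translating $z$ by $\frac{\omega_1}{2}$ permutes the $n_l$ and the $\nu_l$, and its effect on $\delta(\nu)$ is to change the signs of $\delta_2$ and $\delta_3$. Translating by $\frac{\omega_2}{2}$ changes the signs of $\delta_1$ and $\delta_3$. So we may assume $\delta(\nu)=(d,r,s,\pm d')$, that is,
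\begin{equation}\label{nu}
\begin{aligned}
\nu_2+\nu_3&=d-r,&\qquad 2\nu_0&=d+r+s\pm d',\\
\nu_1+\nu_3&=d-s,& 2\nu_3&=d-r-s\pm d'.
\end{aligned}
\end{equation}
We use the basis $\psi_j=\prod_{l=1}^3(\wp-e_l)^{\beta_l/2}$, $0\leq j<d$, where
\[(\beta_0,\beta_1,\beta_2,\beta_3)=(\alpha_0+2(d-1-j),\,\alpha_1,\,\alpha_2,\,\alpha_3+2j),\qquad \textstyle\sum\beta_l=0.\]
It satisfies
\[\frac{\psi_j''}{\psi_j}=\sum_{l=0}^3\beta_l(\beta_l-1)\wp\left(z+\tfrac{\omega_l}{2}\right)-\sum_{l=1}^3e_l(\beta_0+\beta_l)^2.\]
Indeed, both sides are elliptic with the same principal parts, and both have the constant term $-(2\beta_0+1)\sum_{l=1}^3\beta_le_l$ at $z=0$. Subtracting $u$ gives
\[\frac{H\psi_j}{\psi_j}=\kappa_0\wp(z)+\kappa_3\wp\left(z+\tfrac{\omega_3}{2}\right)-\sum_{l=1}^3e_l(\beta_0+\beta_l)^2,\]
with $\kappa_0=4(d-1-j)(d-1-j-\nu_0)$ and $\kappa_3=4j(j-\nu_3)$. From $\sum\beta_l=0$ we also get
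\[\kappa_0+\kappa_3=\sum_{l=0}^3\beta_l^2-N=\sum_{l=1}^3(\beta_0+\beta_l)^2-N.\]
Since $\wp(z+\frac{\omega_3}{2})=e_3+(e_3-e_1)(e_3-e_2)/(\wp(z)-e_3)$, it follows that
\begin{align*}
H\psi_j={}&\kappa_0\psi_{j+1}+(e_3-e_1)(e_3-e_2)\kappa_3\psi_{j-1}\\
&+\left[(e_3-e_1)(\beta_2+\beta_3)^2+(e_3-e_2)(\beta_1+\beta_3)^2-Ne_3\right]\psi_j.
\end{align*}
Here $\kappa_0=0$ for $j=d-1$ and $\kappa_3=0$ for $j=0$, so $H$ preserves $V_k$. Moreover
\[c_j=16(e_1-e_3)(e_3-e_2)\,j(d-j)(j-\nu_3)(j-d+\nu_0).\]
Substituting \eqref{nu} gives the stated formulas.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

We first show that \eqref{c1} and \eqref{c2} keep their form when the $n_k$ are replaced by the dimensions $d_k$.

\begin{lemma}\label{dual}
One of \eqref{c1}, \eqref{c2} holds if and only if, for some $k$,
\begin{equation}\label{cd}
d_k+d_{k\oplus3}\geq d_{k\oplus1}+d_{k\oplus2}+2,\qquad d_k\geq1,\quad d_{k\oplus3}\geq1.
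\end{equation}
\end{lemma}

\begin{proof}
Consider the following property of $x\in\mathbb{R}^4$: one of the four numbers $|x_0\pm x_3|$, $|x_1\pm x_2|$ exceeds each of the other three by at least $2$. It does not depend on the signs of the $x_l$. For $x=\nu^*$ it says that \eqref{c1} or \eqref{c2} holds. For $x=\delta(\nu^*)$ it says that \eqref{cd} holds for some $k$. The two vectors give the same four numbers, because
\[(\delta_0+\delta_3,\ \delta_0-\delta_3,\ \delta_1+\delta_2,\ \delta_1-\delta_2)=(\nu_0+\nu_3,\ \nu_1+\nu_2,\ \nu_0-\nu_3,\ \nu_1-\nu_2).\qedhere\]
\end{proof}

The central step is the next proposition.

\begin{proposition}\label{key}
Suppose that all roots of $Q$ are real for one $\tau\in i\mathbb{R}_{>0}$. Then they are all real for every $\tau\in i\mathbb{R}_{>0}$, and the following hold.
\begin{itemize}
\item[(i)] Two consecutive roots never have types $k$ and $k\oplus3$.
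\item[(ii)] The roots are distinct, say $E_{2g}<\dots<E_0$, and all zeros of $A_1$ lie in the gaps $(E_{2j},E_{2j-1})$.
\item[(iii)] Each root is an algebraically simple eigenvalue of $H$ on $\bigoplus_kV_k$.
\end{itemize}
\end{proposition}

\begin{proof}
We begin with (i)--(iii) at the given $\tau$. On the closed interval between two consecutive distinct roots, choose $W$ continuously. Take $j=1$ if $Q\geq0$ there, and $j=2$ if $Q\leq0$. By Lemma \ref{mult}, $\lambda_j$ is real, continuous and nonzero on the interval, and equals $\pm1$ at its ends. So it takes the same value at both ends, which proves (i). By Rolle's theorem, $A_j$ vanishes inside the interval.

Suppose $Q$ has $\rho$ distinct roots. We have found $\rho-1$ zeros of $A_1A_2$ between them. Lemma \ref{mult}(ii) gives $2(2g+1-\rho)$ more, counted with multiplicity, at the roots themselves. Therefore
\[2g=\deg A_1A_2\geq(\rho-1)+2(2g+1-\rho),\]
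and so $\rho=2g+1$. Each of the $g$ gaps contains a zero of $A_1$, and $\deg A_1=g$. This proves (ii).

Let $E$ be a root, with eigenfunction $\psi\in V_k$. The eigenspace is a line by Lemma \ref{roots}. If $E$ were a multiple eigenvalue, there would thus be $\eta\in V_k$ with $(H-E)\eta=\psi$. Then $\psi^2=(\eta'\psi-\eta\psi')'$ would be the derivative of an elliptic function. Since $\Phi=c\,\psi^2$, this would give $A_1(E)=0$, contrary to (ii). This proves (iii).

Finally, consider the set of $\tau\in i\mathbb{R}_{>0}$ for which the four matrices of Lemma \ref{matrix} have only real eigenvalues. The matrices are real and continuous in $\tau$. So this set is closed, and by (iii) it is open. Hence it is all of $i\mathbb{R}_{>0}$.
\end{proof}

\begin{lemma}\label{realspec}
If the roots of $Q$ are real and distinct, then \eqref{bands} holds.
\end{lemma}

\begin{proof}
The right side of \eqref{bands} is $\Sigma=\{E\in\mathbb{R}:Q(E)\leq0\}$. On $\mathbb{C}\setminus\Sigma$, take the branch of $W=\sqrt Q$ that is positive for $E>E_0$. By Lemma \ref{mult}, $|\lambda_1|=1$ over $\Sigma$, and the harmonic function $U=\log|\lambda_1|$ on $\mathbb{C}\setminus\Sigma$ tends to $0$ at $\Sigma$.

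As $A_1/(2W)=\frac12E^{-1/2}+O(|E|^{-3/2})$, the difference $U-\operatorname{Re}\sqrt E$ has a limit at $\infty$. This limit is $0$, as one sees along the negative axis. Thus $U$ is nonconstant and $\liminf_{E\to\infty}U\geq0$. The minimum principle gives $U>0$ on $\mathbb{C}\setminus\Sigma$, and \eqref{spec} completes the proof.
\end{proof}

Now let $\tau\to i\infty$. Then $e_1\to\frac{2\pi^2}{3}$ and $e_2,e_3\to-\frac{\pi^2}{3}$, so every $c_j$ in Lemma \ref{matrix} tends to $0$. Put $C=\pi^2N/3$. The eigenvalues on $V_k$, counted with multiplicity, tend to the numbers $C-\pi^2\xi^2$, where $\xi$ runs through the $d_k$-term progression
\begin{equation}\label{X}
X_k=\{d_{k\oplus1}-d_k+1,\ d_{k\oplus1}-d_k+3,\ \dots,\ d_{k\oplus1}+d_k-1\}.
\end{equation}
For large $\operatorname{Im}\tau$, we call $|\xi|$ the \emph{level} of the corresponding eigenvalue. Real eigenvalues decrease as the level increases.

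Put $D=d_0+d_1$ and $D'=d_2+d_3$. The sets $X_0$ and $-X_1$ partition $\{1-D,3-D,\dots,D-1\}$, and $X_2$ and $-X_3$ partition $\{1-D',3-D',\dots,D'-1\}$. Since $D+D'$ is odd, we obtain:
\begin{itemize}
\item[($*$)] \emph{The levels of types $0,1$ and those of types $2,3$ have opposite parity. Level $0$ carries exactly one eigenvalue, and every other level carries two or none.}
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1.} Assume that \eqref{c1} and \eqref{c2} both fail.

Fix $k$ and use the notation of Lemma \ref{matrix}. Let $1\leq j<d$. By Lemma \ref{dual}, either $d'=0$ or $d+d'\leq r+s+1$, and in the latter case $r+s-d+2j>d'$. Since $e_2<e_3<e_1$, we get $c_j\geq0$ in both cases. So $H$ has on $V_k$ the same eigenvalues as the real symmetric tridiagonal matrix with entries $b_j$ and $\sqrt{c_j}$. By Lemma \ref{roots}, all roots of $Q$ are real, for every $\tau$. They are distinct by Proposition \ref{key}, and Lemma \ref{realspec} gives \eqref{bands}.

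\textbf{Step 2.} Assume that \eqref{c1} or \eqref{c2} holds.

Suppose that all roots are real for some $\tau$. By Proposition \ref{key} we may take $\operatorname{Im}\tau$ as large as we like. Relabelling the types by $i\mapsto i\oplus k$, we may assume that \eqref{cd} holds with $k=0$. Put
\[a=d_0-d_1,\qquad a'=d_3-d_2.\]
The sum $a+a'$ is odd and at least $2$, so $a+a'\geq3$. Relabelling by $i\mapsto i\oplus3$ if necessary, we may assume $a>a'$, and then $a\geq2$.

Since $d_3\geq1$, there are roots of type $3$. Let $E$ be one of lowest level $t$. The progression $X_3$ starts at $1-a'$ and ends at a nonnegative number. So $t\equiv a\pmod2$, and either $t=1-a'$ or $t\in\{0,1\}$. In both cases
\[t\leq a-2.\]
The progression $X_0$ starts at $1-a$ and ends at a nonnegative number, while all elements of $X_1$ exceed $a$. Together with ($*$), this shows that level $t+1$ is occupied, and only by roots of type $0$. The same is true of level $t-1$ if $t>0$.

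By ($*$), $E$ shares its level with at most one other root, and with none if $t=0$. Hence $E$, which has type $3$, is adjacent to a root of type $0$. This contradicts Proposition \ref{key}(i).

So for every $\tau$ the real polynomial $Q$ has a pair of non-real roots. By Lemma \ref{mult}(iv), $\sigma(L)$ contains them and is symmetric about $\mathbb{R}$.

Step 1 gives $(1)\Rightarrow(3)$, Step 2 gives $(3)\Rightarrow(2)$, and $(2)\Rightarrow(1)$ is trivial.
\end{proof}

\begin{remark}
For $\mathbf{n}=(2,2,2,0)$, an example from \cite{CKLT}, we have $(d_0,d_1,d_2,d_3)=(4,1,1,1)$. Level $0$ carries type $0$, level $1$ carries types $2$ and $3$, and level $2$ carries type $0$ twice. If all roots were real, their types would begin $0,2,3,0$ or $0,3,2,0$. Either sequence puts a $3$ next to a $0$.
\end{remark}

\section{Location of (anti)periodic eigenvalues}\label{sec4}

As in \cite{HHV,CFL}, we count these eigenvalues in the limit $\tau\to i\infty$.

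\begin{proof}[Proof of Theorem \ref{second}]
The identity $|x|+|y|=\max\{|x+y|,|x-y|\}$ gives
\[D=\max\{|\nu_0^*+\nu_1^*|,|\nu_2^*+\nu_3^*|\},\qquad D'=\max\{|\nu_0^*-\nu_1^*|,|\nu_2^*-\nu_3^*|\}.\]
So \eqref{defm} says that $m=\min\{D,D'\}$. By the partitions preceding ($*$), the occupied levels are $t_j=j$ for $0\leq j\leq m$ and $t_j=2j-m$ for $m<j\leq g$. The root $E_0$ has level $0$, and $E_{2j-1}$ and $E_{2j}$ have level $t_j$.

Since $\Delta$ does not depend on $z_0$, we may take $z_0=\tau/4$. The potential of $L$ is then continuous in $\tau$, and tends to the constant $C$ uniformly on $\mathbb{R}$ as $\tau\to i\infty$. Hence $\Delta$ is continuous in $(E,\tau)$, and
\[\Delta(E)\to2\cos\sqrt{C-E}\quad\text{locally uniformly as }\tau\to i\infty.\]
The value $\Delta(E_i)=\pm2$ is therefore independent of $\tau$ and equals $2(-1)^t$, where $t$ is the level of $E_i$. This proves the last assertion.

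On the band $I_j=[E_{2j-1},E_{2j-2}]$ write $\lambda_1=e^{i\theta}$ with $\theta$ real and continuous. By Lemma \ref{mult}(i) and Proposition \ref{key}(ii), $\theta\in\pi\mathbb{Z}$ at the ends and $\dot\theta\neq0$ inside. Let $\pi\ell_j$ be the length of $\theta(I_j)$. Then $\Delta=2\cos\theta$ has $\ell_j$ zeros in $I_j$, all simple. It equals $\pm2$ at exactly $\ell_j-1$ interior points, and these are the (anti)periodic eigenvalues in question.

All zeros of $\Delta$ lie in $\sigma(L)\subset\mathbb{R}$. So the circle with diameter $I_j$ encloses $\ell_j$ zeros and passes through none. By the argument principle, $\ell_j$ is independent of $\tau$ and equals the number of zeros of $\cos\sqrt{C-E}$ between $C-\pi^2t_j^2$ and $C-\pi^2t_{j-1}^2$. Thus $\ell_j=t_j-t_{j-1}$, which is $1$ for $j\leq m$ and $2$ for $j>m$.
\end{proof}

\end{document}
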